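\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\Large Sparsifying codes and constraints in a single pass with deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give linear sketches that sparsify linear codes and constraint satisfaction problems in one pass over a stream with deletions. For every Boolean constraint language of integer capturing degree $d$, we approximate the minimum number of violated constraints within a factor $1+\e$ in strict turnstile streams using $\tilde O(n^d/\e^3)$ bits. For constant $\e$ this is optimal up to logarithmic factors, and it answers a question of Bandekar, Sharma and Velusamy. When no constraint is present more than once, we sparsify codes over any finite abelian group. In particular, $k$-XOR then needs only $O(n\log^3 n/\e^2)$ bits, where the previous bound was $\tilde O(n^{\lceil k/2\rceil})$ even for satisfiability. The constructions extend the method of contraction and sparse recovery that Goel, Kapralov and Post used for graph cuts.
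\end{abstract}

\section{Introduction}

Code sparsification was introduced by Khanna, Putterman and Sudan \cite{KPS24} as a generalization of the cut sparsification of Bencz\'ur and Karger \cite{BK96}. They showed that a linear code of dimension $n$ over a fixed field has $\tilde O(n/\e^2)$ weighted coordinates that preserve the weight of every codeword within a factor $1\pm\e$. Similar theorems hold for abelian groups \cite{KPS25}, for submodular functions \cite{Qua24} and for constraint satisfaction problems (CSPs) \cite{BG25}. A Boolean CSP is specified by a \emph{language} $\cL$, a fixed finite set of relations of arity $k$. An instance is a multiset of constraints, each applying a relation of $\cL$ to a tuple of the $n$ variables. The \emph{cost} of an assignment is the number of constraints it violates, with multiplicity, and Min-CSP asks for the least cost. An \emph{$\e$-sparsifier} is a weighted subset of the constraints that preserves every cost within a factor $1\pm\e$.

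If constraints are only inserted, a streaming algorithm can keep a sparsifier by repeatedly merging and sparsifying. In that model satisfiability and $(1+\e)$-approximate Min-CSP are known to need the same space, up to logarithmic factors \cite{SV26,BPSV26}. Deletions come in two standard forms. In a \emph{dynamic} stream every multiplicity is $0$ or $1$. In a \emph{strict turnstile} stream multiplicities are arbitrary nonnegative integers.

For graphs, deletions are handled by the linear sketches of Ahn, Guha and McGregor \cite{AGM12a}. Single-pass cut sparsifiers were obtained in \cite{AGM12b} and by Goel, Kapralov and Post \cite{GKP12}. The latter sketch samples of the graph taken at geometric rates. They contract the well-connected pieces by adding sketches, and then read off the remaining sampled edges by sparse recovery, one low-degree vertex at a time. Later work gave spectral sparsifiers, also for real matrices with rows from a fixed dictionary \cite{KLMMS17}, and cut sparsifiers under turnstile weight updates \cite{CKL22,LMW26}.

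Recently Bandekar, Sharma and Velusamy \cite{BSV26} determined the space needed for satisfiability in strict turnstile streams of polynomial length. The \emph{integer capturing degree} of $\cL$ is the least $d$ such that each relation is the zero set in $\{0,1\}^k$ of an integer polynomial of degree at most $d$. Call $\cL$ \emph{nontrivial} if its relations are nonempty and proper, and neither constant assignment satisfies all of them. For nontrivial $\cL$ they proved that $\tilde O(n^d)$ bits suffice and that every algorithm with error $1/3$ needs $\Omega(n^d)$ bits. For $k$-XOR, $d=\lceil k/2\rceil$. The lower bound applies to any multiplicative approximation of Min-CSP, and they left open whether Min-CSP obeys the same characterization. Their algorithm sparsifies a quadratic form in which the multiplicities are squared, so it does not approximate costs. One cannot simply remove the squares, because weighted spectral sparsification needs superlinear sketches already for graphs \cite{CKL22,CCY26}.

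\paragraph{Our results:} We answer this question affirmatively.

\begin{theorem}\label{thm:csp}
Let $\cL$ be a Boolean language of integer capturing degree $d$, and let $\e\in(0,1)$. There is a single-pass algorithm for strict turnstile streams of polynomial length that uses $O(n^d\log^5 n/\e^3)$ bits and, with probability at least $1-1/n$, outputs an $\e$-sparsifier with $O(n^d\log n/\e^2)$ constraints. Hence, for nontrivial $\cL$ and constant $\e$, the space complexity of $(1+\e)$-approximate Min-CSP is $\tilde\Theta(n^d)$.
\end{theorem}

Our second result shows that dynamic streams can be much easier. Fix a finite abelian group $G$ and subgroups $A_1,\ldots,A_m$, which we call the dictionary. The stream defines a set $E\subseteq[m]$. Each subgroup $X\subseteq G$ defines a \emph{cut} $\delta_E(X)=\{e\in E: A_e\not\subseteq X\}$. An $\e$-sparsifier of $E$ is a weighted subset that preserves the size of every cut within a factor $1\pm\e$. Codes are the case where $G=\F_q^n$, each $A_e$ is the line spanned by a possible row of the generator matrix, and $X$ is the hyperplane orthogonal to a message.

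\begin{theorem}\label{thm:code}
Let $N=\lceil\log_2|G|\rceil$ and $\e\in(0,1)$. There is a single-pass algorithm for dynamic streams that uses $O(N\log^3 m/\e^2)$ bits and, with probability at least $1-1/m$, outputs an $\e$-sparsifier of $E$ with $O(N\log m/\e^2)$ elements.
\end{theorem}

For constant $\e$ this space bound cannot be improved in general. Graphs are the case $G=\F_2^n$ with $A_{uv}=\{0,\one_u+\one_v\}$. A sparsifier then contains a spanning forest, and finding one takes $\Omega(n\log^3 n)$ bits \cite{NY19}.

Now let $G$ be the group of multilinear polynomials of degree at most $d$ over $\Z_q$. Let $A_e$ be generated by the polynomials that define constraint $e$, and let $X$ consist of the polynomials that vanish at a given assignment. Then $\delta_E(X)$ is the set of violated constraints. Representations of this kind come from work on kernelization \cite{JP19}. We obtain

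\begin{corollary}\label{cor:xor}
Suppose that, for a fixed $q$, each relation of $\cL$ is the common zero set in $\{0,1\}^k$ of polynomials of degree at most $d$ over $\Z_q$. Then an $\e$-sparsifier can be computed in one pass over a dynamic stream with $O(n^d\log^3 n/\e^2)$ bits. For $k$-XOR this is $O(n\log^3 n/\e^2)$ bits, for every fixed $k$.
\end{corollary}

The best earlier bound that we know for $k$-XOR in dynamic streams is the $\tilde O(n^{\lceil k/2\rceil})$ of \cite{BSV26}, which does not approximate costs. Insertions alone force $\Omega(n)$ bits \cite{SV26}. Thus allowing repeated constraints raises the complexity of $k$-XOR from $\tilde\Theta(n)$ to $\tilde\Theta(n^{\lceil k/2\rceil})$.

Both algorithms follow the plan of \cite{GKP12}. One family of sketches determines sampling rates, and an independent family holds the samples. Linearity is used to cancel the heavy part of a sample so that the rest can be recovered. Two steps of this plan need replacements. First, a code may have no word of low weight, so there is no analogue of a low-degree vertex. We instead recover a whole contracted sample at once, by showing that a wrong candidate survives with probability exponentially small in the rank of its error. Second, the contraction is chosen from a sample but must leave the true input sparse. We achieve this by drawing the subgroup to contract with the exponential mechanism \cite{MT07}. For Theorem~\ref{thm:csp}, exact cancellation gives way to approximate subtraction, and the rates are $\ell_1$ Lewis weights \cite{CP15}.

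Our bounds concern space. The sparsifier of Theorem~\ref{thm:csp} can be decoded in polynomial time, but our decoder for Theorem~\ref{thm:code} takes exponential time. We do not know whether the factor $\e^{-3}$ in Theorem~\ref{thm:csp} can be lowered to $\e^{-2}$.

\paragraph{Organization:} Section~\ref{sec:prelim} contains definitions and counting lemmas. Sections~\ref{sec:code} and~\ref{sec:weighted} prove Theorems~\ref{thm:code} and~\ref{thm:csp}, respectively, without charging for stored random bits. Section~\ref{sec:lim} replaces those bits by short seeds.

\section{Sparsification preliminaries}\label{sec:prelim}

The stream is fixed in advance. Space means the number of bits retained between updates, including random seeds. The dictionary is part of the problem specification; for a CSP, each entry is computed from the name of the constraint.

For Theorem~\ref{thm:code} we discard trivial subgroups $A_e$, since they belong to no cut. We assume that $m$ exceeds both $N$ and a large constant times $\e^{-2}$, since otherwise we can store $E$ itself. Let $\ell=\lceil\log_2 m\rceil$.

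For $S\subseteq[m]$ let $\gen S=\sum_{e\in S}A_e$. Subgroups of this form are called \emph{flats}. An element $e$ \emph{lies in} $H$ if $A_e\subseteq H$. We write $S[H]$ for the elements of $S$ that lie in $H$, and for subgroups $J,H$ we put
\[
S[J|H]=S[J]\setminus S[H],\qquad r(J|H)=\log_2\frac{|J+H|}{|H|}=\log_2\frac{|J|}{|J\cap H|}.
\]
The \emph{rank} $r(J|H)$ is either $0$ or at least $1$. For $H\subseteq J$ and any subgroup $X$,
\begin{equation}\label{eq:chain}
r(J|X)=r(J|H+X)+r(H|X).
\end{equation}

\begin{lemma}\label{lm:flats}
Let $H$ be a flat. Every flat $J\supseteq H$ equals $H+\gen D$ for some $D$ with $|D|\le r(J|H)$. Consequently, for $c\ge2$, the sum of $m^{-c\,r(J|H)}$ over flats $J\supsetneq H$ is at most $2m^{1-c}$.
\end{lemma}
\begin{proof}
Add generators of $J$ to $H$ one at a time, skipping those already contained in the current subgroup. Each addition at least doubles the order. The sum is therefore at most $\sum_{t\ge1}m^tm^{-ct}$.
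\end{proof}

The next two notions take the place of weak edges and strong components.

\begin{definition}
Let $H_0\subseteq H$ be flats. A set $S$ is \emph{$K$-sparse over $H$} if $|S[J|H]|\le K\,r(J|H)$ for all flats $J\supseteq H$. It is \emph{$K$-strong between $H_0$ and $H$} if $|S[H|J]|\ge K\,r(H|J)$ for all flats $J$ with $H_0\subseteq J\subseteq H$.
\end{definition}

\begin{lemma}\label{lm:strong}
If $S$ is $K$-strong between $H_0$ and $H$, then $|S[H|X]|\ge K\,r(H|X)$ for every subgroup $X\supseteq H_0$.
\end{lemma}
\begin{proof}
Let $J$ be generated by all $A_e\subseteq H\cap X$. Then $H_0\subseteq J\subseteq H\cap X$. Moreover $S[H|J]=S[H|X]$ and $r(H|J)\ge r(H|X)$.
\end{proof}

We also need a cut counting bound. Bounds of this type appear in \cite{Kar98,Qua24,KPS24}, and the proof is Karger's contraction argument.

\begin{lemma}\label{lm:count}
Let $H_0\subseteq H$ be flats, and let $S$ be a set of elements lying in $H$, with positive weights $p_e$. Suppose that $K>0$ and that $p(\delta_S(X))\ge K\,r(H|X)$ for every subgroup $X\supseteq H_0$. Then for $\alpha\ge1$, at most $m^{5\alpha}$ distinct sets $\delta_S(X)$ with $X\supseteq H_0$ have weight at most $\alpha K$.
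\end{lemma}
\begin{proof}
Start with $J=H_0$. While $r(H|J)>2\alpha$, pick $e\in\delta_S(J)$ with probability proportional to $p_e$ and replace $J$ by $J+A_e$. At the end, list the sets $\delta_S(J+\gen D)$ for all $|D|\le2\alpha$. The list has at most $(m+1)^{2\alpha}$ members.

Fix $X\supseteq H_0$ whose cut has weight at most $\alpha K$. A step taken at rank $r=r(H|J)$ picks an element of this cut with probability at most $\alpha/r<1/2$. The ranks at successive steps lie in $(2,N]$ and drop by at least $1$, so their reciprocals sum to at most $\ln N$. Using $1-x\ge e^{-2x}$ for $x\le1/2$, we end with $J\subseteq X$ with probability at least $N^{-2\alpha}$. In that case the flat $J+\gen{S[X]}\subseteq H$ defines the same cut as $X$, and this cut is listed by Lemma~\ref{lm:flats}. The number of cuts is thus at most $(N(m+1))^{2\alpha}\le m^{5\alpha}$.
\end{proof}

Finally, we record a standard tail bound that needs little independence.

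\begin{lemma}\label{lm:tail}
Let $Y$ be a sum of $q$-wise independent variables $Y_i\in[0,1]$ with $\E Y\le\nu$. Then $\Pr[Y\ge2(\nu+q)]\le2^{-q}$.
\end{lemma}
\begin{proof}
The $q$-th moment is the same as under full independence. In that case $\E Y^q=\sum_i\E[Y_iY^{q-1}]\le\nu\,\E(1+Y)^{q-1}$. Induction and Minkowski's inequality give $\E Y^q\le(\nu+q)^q$. Now apply Markov's inequality.
\end{proof}

\section{Code sparsification with free randomness}\label{sec:code}

In this section every element of $[m]$ has its own random bits, which stay fixed throughout the stream. We first describe a sampling process that yields a sparsifier. We then show how to carry it out from a linear sketch.

\subsection{Estimating strength}

Given a sample of $E$ at rate $p$, we want a flat inside which $E$ is roughly $1/p$-strong and over which $E$ is roughly $1/p$-sparse. The span of the sample will not do. For example, if the complete graph is sampled at rate $1/n$, its two largest components are typically joined by about $n^{4/3}$ unsampled edges.

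Let $\lambda=40\ell$. For a flat $H_0$ and a set $U$, define a distribution on the flats $H\supseteq H_0$ by
\[
\mu_{U,H_0}(H)\ \propto\ 2^{\,|U[H|H_0]|-\lambda r(H|H_0)}.
\]
It depends on $U$ only through $\delta_U(H_0)$. We first show that it splits $U$ in the desired way.

\begin{lemma}\label{lm:gibbs}
Fix $U$ and $H_0$, and draw $H$ from $\mu_{U,H_0}$. With probability at least $1-m^{-18}$,
\begin{enumerate}
\item[(i)] $U$ is $\lambda/2$-strong between $H_0$ and $H$, and
\item[(ii)] $U$ is $2\lambda$-sparse over $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mu=\mu_{U,H_0}$. For flats $H_0\subseteq J\subseteq J'$ we have
\begin{equation}\label{eq:ratio}
\mu(J')=\mu(J)\,2^{\,|U[J'|J]|-\lambda r(J'|J)}.
\end{equation}
If $J\subsetneq H$ witnesses that (i) fails, then $\mu(H)\le\mu(J)m^{-20r(H|J)}$. Summing over $H$ by Lemma~\ref{lm:flats}, and then over $J$, shows that (i) fails with probability at most $2m^{-19}$.

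Suppose that $H$ satisfies (i) but not (ii). Assign to $H$ a minimal flat $J\supseteq H$ for which $t=|U[J|H]|$ exceeds $2\lambda r(J|H)$. Then $t>2\lambda$, and $\mu(H)\le\mu(J)2^{-t/2}$ by \eqref{eq:ratio}. We count the flats $H$ that are assigned a given pair $(J,t)$.

By minimality, each flat $J'$ with $H\subseteq J'\subsetneq J$ has $|U[J'|H]|\le2\lambda r(J'|H)$. Subtracting from $t$ shows that $U$ is $2\lambda$-strong between $H$ and $J$. For a subgroup $X\supseteq H_0$, the sets $U[J|H+X]$ and $U[H|X]$ are disjoint subsets of $U[J|X]$. Lemma~\ref{lm:strong} and \eqref{eq:chain} give
\[
|U[J|X]|\ \ge\ 2\lambda\, r(J|H+X)+\tfrac\lambda2\, r(H|X)\ \ge\ \tfrac\lambda2\, r(J|X).
\]
So Lemma~\ref{lm:count} applies to $S=U[J]$ with unit weights and $K=\lambda/2$. Also, (i) forces $H=H_0+\gen{U[H]}$, so $H$ is determined by the cut $\delta_S(H)$, which has size $t$. Hence at most $m^{10t/\lambda}\le2^{t/4}$ flats are assigned $(J,t)$. The total probability of this case is at most
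\[
\sum_J\mu(J)\sum_{t>2\lambda}2^{-t/4}\le6m^{-20}.\qedhere
\]
\end{proof}

There are too many flats to pass from $U$ to $E$ by a union bound. We use instead that $H$ reveals little about any single element of $U$. This use of differential privacy comes from adaptive data analysis \cite{DFH15}.

\begin{lemma}\label{lm:transfer}
Fix $H_0$. Let $U$ contain each element of $E$ independently with probability $p\in(0,1)$, and draw $H$ from $\mu_{U,H_0}$. With probability at least $1-2m^{-18}$, the set $E$ is $\lambda/(8p)$-strong between $H_0$ and $H$ and $8\lambda/p$-sparse over $H$.
\end{lemma}
\begin{proof}
Adding an element $e$ to $U$ multiplies each unnormalized weight by $1$ or $2$. It therefore multiplies $\mu_{U,H_0}(H)$ by some $\beta\in[1/2,2]$. By Bayes' rule, given $H$ and the status of all other elements, $e\in U$ has probability $p\beta/(p\beta+1-p)\in[p/2,2p]$. Thus, given $H$, for any $D\subseteq E$ the count $|U\cap D|$ has mean at most $2p|D|$ and stochastically dominates $\mathrm{Bin}(|D|,p/2)$.

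Condition on a value of $H$ for which the conclusion fails, and fix a witness $J$ depending only on $E$, $H_0$ and $H$.

If strength fails, $D=E[H|J]$ satisfies $2p|D|<\lambda r(H|J)/4$. By Markov's inequality, $J$ violates (i) of Lemma~\ref{lm:gibbs} with conditional probability at least $1/2$.

If sparsity fails, $D=E[J|H]$ satisfies $p|D|/2>4\lambda r(J|H)\ge160$. By Chebyshev's inequality the binomial exceeds half its mean with probability at least $1/2$. So $J$ violates (ii) with conditional probability at least $1/2$.

The conclusion therefore fails with at most twice the failure probability of Lemma~\ref{lm:gibbs}.
\end{proof}

Let $\Delta$ be the least integer with $2^\Delta\ge12/\e^2$. Our assumption on $m$ gives $\Delta<\ell$. For $\Delta<i<\ell$ let $U_i$ be independent samples of $E$ at rate $2^{-i}$. Set $H_\ell=\{0\}$, draw $H_i$ from $\mu_{U_i,H_{i+1}}$ for $i=\ell-1,\ldots,\Delta+1$, and set $H_\Delta=\gen{[m]}$. We call this chain \emph{good} if
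\begin{enumerate}
\item[(P1)] $E$ is $5\ell2^i$-strong between $H_{i+1}$ and $H_i$ for $\Delta<i<\ell$, and
\item[(P2)] $E$ is $320\ell2^i$-sparse over $H_i$ for $\Delta<i\le\ell$.
\end{enumerate}
Property (P2) holds for $i=\ell$ because $|E|\le2^\ell$. By Lemma~\ref{lm:transfer}, the chain is good with probability at least $1-m^{-17}$. The \emph{level} $L(e)$ is the largest $i$ such that $e$ lies in $H_i$.

The levels give valid sampling rates. The proof uses the layer decomposition of \cite{BK96}.

\begin{lemma}\label{lm:sample}
Fix a good chain. Keep each $e\in E$ independently with probability $p_e=2^{\Delta-L(e)}$, and give it weight $1/p_e$. With probability at least $1-m^{-8}$, the result is an $\e$-sparsifier with $O(N\ell/\e^2)$ elements.
\end{lemma}
\begin{proof}
Let $Q$ be the set of kept elements. By (P2),
\[
\E|Q|\le\sum_{i=\Delta}^{\ell-1}2^{\Delta-i}\cdot640\ell2^i\,r(H_i|H_{i+1})\le640\ell2^\Delta N,
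\]
and Lemma~\ref{lm:tail} with $q=10\ell$ gives the size bound.

Fix $i$ with $\Delta<i<\ell$. Put $S_i=E[H_i]$ and $K'=5\ell2^\Delta$. For any subgroup $X$, property (P1), Lemma~\ref{lm:strong} and \eqref{eq:chain} give
\[
p(\delta_{S_i}(X))\ge\sum_{j=i}^{\ell-1}2^{\Delta-j}\,|E[H_j|H_{j+1}+X]|\ge K'\sum_{j=i}^{\ell-1}r(H_j|H_{j+1}+X)=K'r(H_i|X).
\]
In particular, every nonempty cut of $S_i$ has $p$-weight at least $K'$. By Lemma~\ref{lm:count}, for each integer $t\ge1$ at most $m^{10t}$ cuts have $p$-weight in $[tK',(t+1)K')$. By the Chernoff bound, the number of kept elements in such a cut is within $1\pm\e$ of its mean, except with probability $2e^{-\e^2tK'/3}\le2m^{-20t}$. So this holds for all $i$ and all cuts, except with probability $4\ell m^{-10}$.

Let $c_{\Delta+1}=2$ and $c_i=2^{i-1-\Delta}$ for $i>\Delta+1$. Then $\sum_{i=\Delta+1}^jc_i=2^{j-\Delta}$ for $j>\Delta$. The weight of the cut of $X$ in the sample is therefore
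\[
|\{e\in\delta_E(X):L(e)=\Delta\}|+\sum_{\Delta<i<\ell}c_i\,|Q\cap\delta_{S_i}(X)|.
\]
Every term is within $1\pm\e$ of its mean, and the means add up to $|\delta_E(X)|$.
\end{proof}

\subsection{Maintaining samples}

Let $K=2000\ell2^\Delta$ and $\kappa=20K\ell$. For each $e\in[m]$ choose $g_e\in A_e^\kappa$ uniformly and independently. The sketch of a set $S$ is
\[
\Sigma(S)=\sum_{e\in S}g_e\ \in G^\kappa.
\]
Inserting $e$ adds $g_e$, and deleting $e$ subtracts it. Reducing the sketch modulo a flat $H$ erases all elements that lie in $H$. For graphs, this is the operation of adding the sketches of contracted vertices. The next lemma recovers what remains.

\begin{lemma}\label{lm:recover}
Fix a flat $H$ and a set $S$ that is $K$-sparse over $H$. With probability at least $1-2m^{-9}$, the set $\delta_S(H)$ is the only $D\subseteq\delta_{[m]}(H)$ that is $K$-sparse over $H$ and satisfies $\Sigma(D)-\Sigma(S)\in H^\kappa$.
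\end{lemma}
\begin{proof}
The set $\delta_S(H)$ has both properties. Let $D$ be a different $K$-sparse candidate, let $Z$ be its symmetric difference with $\delta_S(H)$, and let $J=H+\gen Z$. Since $Z\subseteq S[J|H]\cup D[J|H]$, we have $|Z|\le2K\,r(J|H)$.

Modulo $H^\kappa$, the difference of the sketches is $\sum_{e\in Z}\pm g_e$. A sum of independent uniform elements of subgroups is uniform on the sum of the subgroups. So this signed sum is uniform on $\gen Z^\kappa$, and it belongs to $H^\kappa$ with probability
\begin{equation}\label{eq:collide}
2^{-\kappa r(J|H)}\le2^{-\kappa|Z|/(2K)}\le m^{-10|Z|}.
\end{equation}
The candidate is determined by $Z$, and there are at most $m^t$ sets $Z$ of size $t$. Sum over $t\ge1$.
\end{proof}

\begin{lemma}\label{lm:staysparse}
Suppose that $E$ is $640\ell2^i$-sparse over a fixed flat $H$. Then a sample of $E$ at rate at most $2^{\Delta-i}$ is $K$-sparse over $H$ with probability at least $1-2m^{-9}$.
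\end{lemma}
\begin{proof}
Fix a flat $J\supsetneq H$ and let $r=r(J|H)$. The expected number of sampled elements of $E[J|H]$ is at most $640\ell2^\Delta r$. By Lemma~\ref{lm:tail} with $q=\lceil10\ell r\rceil$, this number exceeds $Kr$ with probability at most $m^{-10r}$. Sum over $J$ using Lemma~\ref{lm:flats}.
\end{proof}

For $\Delta\le i<\ell$ let $U_i^*$ be further independent samples of $E$ at rate $2^{\Delta-i}$. During the stream we maintain all $\Sigma(U_i)$ and $\Sigma(U_i^*)$. Afterwards we run Algorithm~\ref{alg:code}, in which decoding means searching for the set $D$ of Lemma~\ref{lm:recover}.

\begin{algorithm}[H]
\caption{CONTRACT-AND-DECODE}\label{alg:code}
\begin{algorithmic}[1]
\STATE $H_\ell\leftarrow\{0\}$ and $H_\Delta\leftarrow\gen{[m]}$
\FOR{$i\leftarrow\ell-1$ down to $\Delta$}
\STATE If $i>\Delta$, decode $\delta_{U_i}(H_{i+1})$ from $\Sigma(U_i)$ and draw $H_i$ from $\mu_{U_i,H_{i+1}}$
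\STATE Decode $\delta_{U_i^*}(H_{i+1})$ from $\Sigma(U_i^*)$
\STATE Output the elements of $U_i^*[H_i|H_{i+1}]$, each with weight $2^{i-\Delta}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:codefree}
With probability at least $1-m^{-7}$, Algorithm~\ref{alg:code} outputs an $\e$-sparsifier with $O(N\ell/\e^2)$ elements.
\end{theorem}
\begin{proof}
Consider the \emph{ideal run}, in which every decoding step is handed the correct set. This run is independent of the $g_e$. Its chain is good with probability at least $1-m^{-17}$ and is independent of the $U_i^*$. Given the chain, its output is distributed as in Lemma~\ref{lm:sample}.

The flat $H_{i+1}$ is independent of $U_i$ and $U_i^*$. So by (P2) and Lemma~\ref{lm:staysparse}, each of these samples is $K$-sparse over $H_{i+1}$, except with probability $2m^{-9}$. Fix an ideal run in which all these events hold, and apply Lemma~\ref{lm:recover} to its at most $2\ell$ decoding steps. If all of them succeed, the actual run coincides with the ideal one. The failure probabilities add up to less than $m^{-7}$.
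\end{proof}

\subsection{Space and runtime}

There are at most $2\ell$ sketches of $\kappa N$ bits each, for a total of $O(N\ell^3/\e^2)$ bits. The decoder enumerates candidate sets and flats, which takes exponential time. Each object that it enumerates is described by $O(KN\ell)$ bits, since a candidate has at most $KN$ elements and a flat has at most $N$ generators.

\section{Weighted sparsification with free randomness}\label{sec:weighted}

With multiplicities, an element must be sampled at a rate that depends on its final weight, which is unknown when it arrives. We scale each element by a random factor, as in precision sampling \cite{AKO11}, so that the samples at geometric rates become the elements above geometric thresholds. We then recover these elements from the highest threshold down.

The dictionary now consists of nonzero vectors $a_1,\ldots,a_m\in\Z^N$ with entries at most $W$ in absolute value. The stream defines $w\in\{0,\ldots,W\}^m$. We assume that the $a_e$ span $\R^N$. Otherwise we keep a maximal independent set of columns of the matrix with rows $a_e^\top$, which does not change the set of vectors $(a_e^\top x)_e$.

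Fix $\eta\in(0,1/16]$ and $\gamma\in(0,1]$, and let $\Lambda=\lceil\log_2(mW/(\eta\gamma))\rceil$. In this section ``whp'' means with probability at least $1-2^{-c\Lambda}$, where $c$ can be made any desired constant.

\begin{theorem}\label{thm:lone}
There is a linear sketch of $w$ with $O(N\Lambda^5+N\Lambda^4/\eta^3)$ bits from which one can compute $\tilde w\ge0$ with the following properties. Whp, the support of $\tilde w$ has size $O(N\Lambda/\eta^2)$ and is contained in that of $w$. For each fixed $R>0$ and each fixed $1$-Lipschitz $\phi:\R\to[0,\infty)$ with $\phi(0)=0$, whp
\[
\Big|\sum_e(\tilde w_e-w_e)\phi(a_e^\top x)\Big|\le5\eta R\qquad\text{for all $x\in\R^N$ with }\sum_e(w_e+\gamma)|a_e^\top x|\le R.
\]
\end{theorem}

We use two known inequalities. The first is a special case of the matrix Bernstein inequality, and the second is the contraction principle.

\begin{theorem}[\cite{Tro12}]\label{thm:bernstein}
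Let $X_e$ be independent random $N\times N$ matrices with $0\preceq X_e\preceq\beta I$ and $\sum_e\E X_e\preceq I$. For $\zeta\in(0,1]$, we have $\Pr[\|\sum_e(X_e-\E X_e)\|\ge\zeta]\le2N\exp(-\zeta^2/(3\beta))$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.12]{LT91}}]\label{thm:contraction}
Let $F:[0,\infty)\to[0,\infty)$ be convex and increasing. Let $\phi_e$ be $1$-Lipschitz with $\phi_e(0)=0$, and let $\xi_e$ be independent uniform signs. For every bounded set $V$ of vectors,
\[
\E F\Big(\tfrac12\sup_{v\in V}\Big|\sum_e\xi_e\phi_e(v_e)\Big|\Big)\le\E F\Big(\sup_{v\in V}\Big|\sum_e\xi_ev_e\Big|\Big).
\]
\end{theorem}

\subsection{Sampling rates}

For a positive definite matrix $M$, let $\rho_e=\rho_e(M)$ be $(a_e^\top M^{-1}a_e)^{1/2}$ rounded up to an integer power of two. For $b\in\R^m$ put
\[
T_b(M)=\sum_eb_e\,a_ea_e^\top/\rho_e.
\]
Write $M\approx_cM'$ if $M'/c\preceq M\preceq cM'$. In that case $\rho_e(M)$ and $\rho_e(M')$ differ by a factor of at most $2\sqrt c$, so for $b\ge0$
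\begin{equation}\label{eq:contract}
M\approx_cM'\quad\Longrightarrow\quad T_b(M)\approx_{2\sqrt c}T_b(M').
\end{equation}

\begin{definition}
The matrix $M$ is \emph{balanced for $b$} if $T_b(M)\approx_{128}M$.
\end{definition}

For balanced $M$, the numbers $b_e\rho_e$ are approximate $\ell_1$ Lewis weights. Until Section~\ref{sec:rates}, fix a matrix $M$ that is balanced for $b=w+\gamma'\one$, where $\gamma'>0$, and write $T=T_b(M)$. Let $\Gamma_{ef}=a_e^\top M^{-1}a_f/(\rho_e\rho_f)$. Then $|\Gamma_{ef}|\le1$ and $\Gamma_{ee}\ge1/4$. Moreover
\begin{equation}\label{eq:frame}
\sum_fw_f\rho_f\le4\,\mathrm{tr}(M^{-1}T)\le512N,\qquad\sum_fw_f\rho_f\Gamma_{ef}^2\le\frac{a_e^\top M^{-1}TM^{-1}a_e}{\rho_e^2}\le128.
\end{equation}

Fix an accuracy $\zeta\in[\eta,1/16]$ and let $\tau=\zeta^2/(C\Lambda)$ for a large constant $C$. Let $u_e$ be independent and uniform in $(0,1]$. The \emph{ideal sample} at threshold $\sigma$ is the vector $w^\sigma$ with
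\[
w_e^\sigma=\begin{cases}\max\{w_e,\sigma/\rho_e\}&\text{if }w_e\rho_e/u_e\ge\sigma,\\0&\text{otherwise.}\end{cases}
\]
Its mean is $w$. The next lemma is Lewis weight sampling, and the proof of (c) follows Cohen and Peng \cite{CP15}.

\begin{lemma}\label{lm:ideal}
Let $\tau/2\le\sigma\le2\tau$, and fix $R$ and $\phi$ as in Theorem~\ref{thm:lone}. Whp,
\begin{enumerate}
\item[(a)] $w^\sigma$ has $O(N/\tau)$ nonzero entries;
\item[(b)] $(1-\zeta)T\preceq T_{w^\sigma+\gamma'\one}(M)\preceq(1+\zeta)T$;
\item[(c)] $|\sum_e(w_e^\sigma-w_e)\phi(a_e^\top x)|\le\zeta R$ for all $x$ with $\sum_eb_e|a_e^\top x|\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The expected support size is at most $512N/\sigma$ by \eqref{eq:frame}, so (a) follows from Lemma~\ref{lm:tail}. For the rest, only indices with $0<w_e\rho_e<\sigma$ are random, and sums over $e$ range over these indices. For them $w_e^\sigma\in\{0,\sigma/\rho_e\}$.

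Each random term in (b) is at most $\sigma a_ea_e^\top/\rho_e^2\preceq\sigma M\preceq128\sigma T$. Multiply on both sides by $T^{-1/2}$ and apply Theorem~\ref{thm:bernstein}.

For (c), let $Z$ be the supremum of the error over the allowed $x$. These form a bounded set because $b>0$. Apply symmetrization, and then Theorem~\ref{thm:contraction} conditionally on $w^\sigma$, with $\phi_e(v)=w_e^\sigma\phi(v/w_e^\sigma)$ on the support of $w^\sigma$. For $s>0$ this gives
\[
\E\exp\Big(\frac{sZ}{4R}\Big)\le\E\exp\Big(\frac sR\sup_x\Big|\sum_e\xi_ew_e^\sigma a_e^\top x\Big|\Big).
\]
Substitute $x=T^{-1}Tx=\sum_{f\in[m]}b_f(a_f^\top x)T^{-1}a_f/\rho_f$. The supremum is then at most $R\max_f|Y_f|$, where
\[
Y_f=\sum_e\xi_ew_e^\sigma\,a_e^\top T^{-1}a_f/\rho_f.
\]
The terms of $Y_f$ are independent with mean zero. They are bounded by $128\sigma$ in absolute value, since $T^{-1}\preceq128M^{-1}$. Their total variance is
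\[
\sum_e\frac{\sigma w_e}{\rho_e}\cdot\frac{(a_e^\top T^{-1}a_f)^2}{\rho_f^2}\le\sigma\,\frac{a_f^\top T^{-1}a_f}{\rho_f^2}\le128\sigma.
\]
Hence $\E\exp(\pm sY_f)\le\exp(128\sigma s^2)$ for $s\le1/(128\sigma)$. Taking $s=\zeta/(1024\sigma)$, we get
\[
\Pr[Z>\zeta R]\le2m\exp(128\sigma s^2-s\zeta/4)=2m\exp\big(-\zeta^2/(8192\sigma)\big).\qedhere
\]
\end{proof}

\subsection{Maintaining weighted samples}

Let $P=2^{C\Lambda}$. Round $u_e$ up to a multiple of $1/P$, take the reciprocal, and round it down to a multiple of $1/P$. Call the result $y_e$. Then $1\le y_e\le\min\{P,1/u_e\}$. Also $y_e\ge(1-\zeta)/u_e$ whenever $u_e\ge2/(\zeta P)$, which whp holds for all $e$.

A \emph{table} is a CountSketch \cite{CCF02} whose buckets hold vectors. It has a pairwise independent hash function $h:[m]\to[\kappa']$ and, independently, pairwise independent signs $s_e$. Here $\kappa'$ is a power of two of order $1/(\zeta\tau)$, with a large enough constant. Bucket $j$ stores
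\[
\sum_{f:h(f)=j}s_fy_fw_fa_f.
\]
A \emph{sampler} consists of $O(\Lambda^2)$ independent tables that share the same $y$. It is linear in $w$ and does not depend on $M$. Each coordinate of a bucket takes $O(\Lambda)$ bits, so a sampler takes $O(N\Lambda^4/\zeta^3)$ bits.

Given $M$, we want to recover $z_e=w_e\rho_ey_e$ for all $e$. Suppose we have a current estimate $\hat z$. By linearity we can subtract it from a table, after which the bucket of $e$ holds $V=\sum_{f:h(f)=h(e)}s_f(z_f-\hat z_f)a_f/\rho_f$. As in \cite{KLMMS17}, we test this bucket against $M^{-1}a_e$ and compute
\begin{equation}\label{eq:est}
\hat z_e+\frac{s_e\,a_e^\top M^{-1}V}{\rho_e\Gamma_{ee}}=z_e+\sum_{f\ne e:\ h(f)=h(e)}s_es_f(z_f-\hat z_f)\frac{\Gamma_{ef}}{\Gamma_{ee}}.
\end{equation}

\begin{algorithm}[H]
\caption{SUBTRACT-AND-DECODE$(M,\zeta)$}\label{alg:weighted}
\begin{algorithmic}[1]
\STATE $\hat z\leftarrow0$ and $\theta\leftarrow512NP$
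\WHILE{$\theta>\zeta\tau$}
\STATE Take $O(\Lambda)$ unused tables
\STATE For all $e$, let $z'_e$ be the median of \eqref{eq:est} over these tables, rounded to a multiple of $\theta/16$
\STATE For all $e$, set $\hat z_e\leftarrow z'_e$ if $z'_e\ge\theta/4$, and $\hat z_e\leftarrow0$ otherwise
\STATE $\theta\leftarrow\theta/2$
\ENDWHILE
\RETURN $\tilde w$, where $\tilde w_e=\max\{\hat z_e/y_e,\tau\}/\rho_e$ if $\hat z_e\ge\tau$, and $\tilde w_e=0$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:peel}
Whp, Algorithm~\ref{alg:weighted} ends with $|\hat z_e-z_e|\le\zeta\tau$ for all $e$.
\end{lemma}
\begin{proof}
For each $e$ and each of the $O(\Lambda)$ thresholds $\theta$ in the loop, let
\[
Q_{e,\theta}=\sum_f\min\{z_f/\theta,1\}^2\,\Gamma_{ef}^2.
\]
The terms are independent and lie in $[0,1]$. Since $\Pr[z_f\ge t]\le w_f\rho_f/t$,
\[
\E\min\{z_f,\theta\}^2=\int_0^\theta2t\Pr[z_f\ge t]\,dt\le2\theta w_f\rho_f.
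\]
So $\E Q_{e,\theta}\le256/\theta$ by \eqref{eq:frame}. By Lemma~\ref{lm:tail} with $q=O(\Lambda)$, whp every $Q_{e,\theta}$ is $O(1/(\zeta\tau))$. Fix $y$ with this property.

We claim that whenever the loop condition is tested,
\[
|z_f-\hat z_f|\le\min\{z_f,\theta\}\quad\text{for all }f.
\]
This holds initially by \eqref{eq:frame}. Suppose that it holds at the start of a round. The tables of this round are independent of $\hat z$. So the error term in \eqref{eq:est} has second moment at most
\[
\frac{16}{\kappa'}\sum_f(z_f-\hat z_f)^2\Gamma_{ef}^2\le\frac{16\theta^2Q_{e,\theta}}{\kappa'}\le\frac1{10}\Big(\frac\theta{16}\Big)^2,
\]
by the choice of $\kappa'$. Each table is thus accurate to $\theta/16$ with probability at least $9/10$. After taking medians and rounding, whp $|z'_e-z_e|\le\theta/8$ for all $e$.

If $z'_e\ge\theta/4$, then $z_e\ge\theta/8$, and the new error is at most $\theta/8\le\min\{z_e,\theta/2\}$. Otherwise the new error equals $z_e$, which is less than $3\theta/8$. The claim therefore holds for $\theta/2$, and the lemma follows when the loop ends.
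\end{proof}

The recovery errors of different elements may be correlated. This does no harm, because the output is trapped between two ideal samples.

\begin{lemma}\label{lm:sandwich}
Let $\tau^-=(1-\zeta)\tau$ and $\tau^+=(1+3\zeta)\tau$. Whp, in every coordinate,
\[
(1-4\zeta)\,w^{\tau^+}\le\tilde w\le(1+3\zeta)\,w^{\tau^-}.
\]
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lm:peel}, and that $(1-\zeta)/u_e\le y_e\le1/u_e$ for all $e$. Since $y_e\ge1$, we have $|\hat z_e/y_e-w_e\rho_e|\le\zeta\tau$. So a nonzero $\tilde w_e$ is within a factor $1\pm\zeta$ of $\max\{w_e,\tau/\rho_e\}$.

If $\tilde w_e\ne0$, then $w_e\rho_e/u_e\ge z_e\ge\tau^-$. Hence $w_e^{\tau^-}\ne0$, and $\tilde w_e/w_e^{\tau^-}\le(1+\zeta)/(1-\zeta)\le1+3\zeta$.

If $w_e^{\tau^+}\ne0$, then $\hat z_e\ge(1-\zeta)\tau^+-\zeta\tau\ge\tau$. Hence $\tilde w_e\ne0$, and $\tilde w_e/w_e^{\tau^+}\ge(1-\zeta)/(1+3\zeta)\ge1-4\zeta$.
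\end{proof}

\subsection{Estimating the rates}\label{sec:rates}

It remains to find a balanced matrix. We add a known multiple of $\one$ to $w$ and halve it repeatedly, in the manner of the chains of coarse sparsifiers in \cite{KLMMS17}. At each halving we take one step of the fixed point iteration of \cite{CP15}.

\begin{proof}[Proof of Theorem~\ref{thm:lone}]
Let $\gamma_j=W2^{-j}$, and let $j^*=O(\Lambda)$ be the first index with $\gamma_{j^*}\le\gamma$. We maintain independent samplers for $j=0,\ldots,j^*$. The last has accuracy $\zeta=\eta$, and the others have $\zeta=1/16$. This gives the stated size. We construct matrices $M_j$ that are balanced for $w+\gamma_j\one$ and depend only on the samplers before the $j$-th.

To find $M_0$, iterate $M\leftarrow T_{W\one}(M)$ from the identity. By \eqref{eq:contract}, each step replaces a bound $T_{W\one}(M)\approx_cM$ by the same bound with $2\sqrt c$ in place of $c$. We stop when it holds with $c=8$. Since $W\one\le w+W\one\le2W\one$, the result is balanced for $w+\gamma_0\one$.

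Given $M_j$ with $j<j^*$, run Algorithm~\ref{alg:weighted} on sampler $j$ to get $\tilde w$, and set $M_{j+1}=T_{\tilde w+\gamma_j\one}(M_j)$. By Lemma~\ref{lm:sandwich} and Lemma~\ref{lm:ideal}(b) for $\sigma=\tau^\pm$, whp $M_{j+1}\approx_2T_{w+\gamma_j\one}(M_j)$. Thus $M_{j+1}\approx_{256}M_j$. By \eqref{eq:contract},
\[
T_{w+\gamma_{j+1}\one}(M_{j+1})\approx_2T_{w+\gamma_j\one}(M_{j+1})\approx_{32}T_{w+\gamma_j\one}(M_j)\approx_2M_{j+1}.
\]
The factors multiply to $128$, so $M_{j+1}$ is balanced for $w+\gamma_{j+1}\one$.

Finally, run Algorithm~\ref{alg:weighted} on the last sampler with $M_{j^*}$, and output its $\tilde w$. The claims about the support follow from Lemmas~\ref{lm:sandwich} and~\ref{lm:ideal}(a). For an allowed $x$, let $\Phi=\sum_ew_e\phi(a_e^\top x)$, and note that $\Phi\le R$. Since $\phi\ge0$, Lemmas~\ref{lm:sandwich} and~\ref{lm:ideal}(c) give
\[
(1-4\eta)(\Phi-\eta R)\le\sum_e\tilde w_e\phi(a_e^\top x)\le(1+3\eta)(\Phi+\eta R).
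\]
Both bounds are within $5\eta R$ of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}, with free randomness]
There are $m=O(n^k)$ possible constraints. If $\e<1/m$, we store all multiplicities. Otherwise, as in \cite{BSV26}, let $a_e$ be the coefficient vector of the multilinear capturing polynomial of constraint $e$, so that $N=O(n^d)$. Constraints with $a_e=0$ are always satisfied and can be ignored. We may take $W$ polynomial in $n$.

Let $x$ be the vector of monomials of an assignment. Then $a_e^\top x$ is an integer that vanishes exactly when $e$ is satisfied, and $|a_e^\top x|\le B$ for a constant $B\ge1$ depending on $\cL$. So for $\phi(t)=\min\{1,|t|\}$, the cost of the assignment is $\Phi=\sum_ew_e\phi(a_e^\top x)$.

Apply Theorem~\ref{thm:lone} with $\gamma=1/m$ and $\eta=\e/(20B)$, so that $\Lambda=O(\log n)$. Take a union bound over the powers of two $R$ between $1$ and $4BmW$. If $\Phi=0$, the sparsified cost is also $0$, because $\tilde w$ is supported on constraints that are present. If $\Phi\ge1$, then $\sum_e(w_e+\gamma)|a_e^\top x|\le B\Phi+B\le2B\Phi$. Choosing $R\in[2B\Phi,4B\Phi)$ bounds the error by $20B\eta\Phi=\e\Phi$.

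Minimizing the sparsified cost, with $\e/3$ in place of $\e$, gives a $(1+\e)$-approximate assignment. Any multiplicative approximation of the minimum cost decides satisfiability, so the lower bound is that of \cite{BSV26}.
\end{proof}

\subsection{Runtime}

Take $\eta$ to be a power of two, which changes only constants. The $\rho_e$ and $z'_e$ are rounded, so the decoder works with rational numbers of polynomial length. The initial iteration takes $O(\Lambda)$ steps. After that there are $O(\Lambda)$ matrix inversions and $O(\Lambda^2)$ rounds of sums and medians. The sparsifier is therefore computed in time polynomial in $m$, $\Lambda$ and $1/\eta$. Only the final minimization over assignments takes exponential time.

\section{Sparsification with limited independence}\label{sec:lim}

We now charge for the random bits. As in \cite{GKP12}, the samples can be drawn with limited independence because few of the relevant elements are sampled. We use this in the following form, which is a consequence of truncated inclusion--exclusion.

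\begin{lemma}\label{lm:tv}
Let $U$ be a random subset of a finite set whose membership indicators are $t$-wise independent, where $t\ge12\,\E|U|$. Then $U$ is within total variation distance $2^{-t}$ of the fully independent sample with the same marginals.
\end{lemma}
\begin{proof}
Let $\pi(D)=\Pr[D\subseteq U]$. For $|D|\le t$ this is the same under both distributions. For $|S|<t$, the Bonferroni inequalities give, under either distribution,
\[
\Big|\Pr[U=S]-\sum_{D\supseteq S,\ |D|<t}(-1)^{|D|-|S|}\pi(D)\Big|\le\sum_{D\supseteq S,\ |D|=t}\pi(D).
\]
Let $\beta=\sum_{|D|=t}\pi(D)\le(\E|U|)^t/t!$. Sets of size less than $t$ contribute at most $2(2^t-1)\beta$ to the $\ell_1$ distance. The other sets contribute at most $2\beta$, since $\Pr[|U|\ge t]\le\beta$. So the total variation distance is at most $2^t\beta\le(2e\,\E|U|/t)^t\le2^{-t}$.
\end{proof}

For the coefficients $g_e$ we use Nisan's generator.

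\begin{theorem}[\cite{Nis92}]\label{thm:nisan}
For $s\ge\log_2m$ there is a generator with a seed of $O(s\log m)$ bits that outputs $m$ blocks of $s$ bits, with the following property. Every branching program of width $2^s$ that reads the blocks once and in order accepts with probability within $2^{-s}$ of its acceptance probability on uniform blocks.
\end{theorem}

Recall also that a random polynomial of degree less than $t$ over a field of size $2^j\ge m$ gives $m$ uniform $j$-bit strings that are $t$-wise independent. Its seed has $tj$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Draw each of the samples $U_i$ and $U_i^*$ from its own $t$-wise independent hash function, with $t=12KN$. The seeds take $O(t\ell^2)=O(N\ell^3/\e^2)$ bits in total.

The ideal run in the proof of Theorem~\ref{thm:codefree}, including the sparsity events, depends on $U_i$ and $U_i^*$ only through their intersections with $\delta_E(H_{i+1})$. The flat $H_{i+1}$ is independent of their seeds. If (P2) holds for $H_{i+1}$, each intersection has expected size at most $640\ell2^\Delta N\le KN$. By Lemma~\ref{lm:tv} we can couple the ideal run, level by level, with the fully independent ideal run for as long as (P2) holds. This adds at most $2\ell2^{-t}$ to the failure probability.

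Generate the $g_e$ by Theorem~\ref{thm:nisan} with $s=3\kappa N$. Block $e$, reduced modulo $|A_e|^\kappa$, is used as an index into $A_e^\kappa$. The seed takes $O(\kappa N\ell)=O(N\ell^3/\e^2)$ bits. A uniform block gives an element within distance $2^{-2\kappa N}$ of uniform. For a fixed candidate in Lemma~\ref{lm:recover}, the collision event is decided by a program that keeps a partial sum in $G^\kappa$. Its probability therefore grows by at most
\[
m2^{-2\kappa N}+2^{-s}\le2^{-\kappa N}.
\]
Since $r(J|H)\le N$, the bound \eqref{eq:collide} at most doubles. The total failure probability stays below $1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
The tables already use only pairwise independence, so each needs a seed of $O(\Lambda)$ bits. A sampler uses $u_e$ only through $\lceil Pu_e\rceil$. In each sampler, draw these integers $t$-wise independently, with $t=\lceil12\cdot1024N/\tau\rceil$. For the analysis, complete them with independent uniform offsets, so that the $u_e$ are uniform and $t$-wise independent. The seed has $O(N\Lambda^2/\zeta^2)$ bits, which is less than the sampler itself.

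Lemma~\ref{lm:peel} uses independence of the $u_e$ only through Lemma~\ref{lm:tail} with $q=O(\Lambda)\le t$. In Lemma~\ref{lm:ideal}, the vector $w^\sigma$ is determined by its support, whose expected size is at most $1024N/\tau$. By Lemma~\ref{lm:tv}, the failure probability there grows by at most $2^{-t}$. Lemma~\ref{lm:sandwich} needs nothing further except the marginals of the $u_e$. Hence Theorem~\ref{thm:lone} holds with the seeds counted in the space, and so does Theorem~\ref{thm:csp}.
\end{proof}

\end{document}
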